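# Recovering the Largest Lyapunov Exponent of Cardiac Fibrillation from One Site: A Convergence Theorem for Wolf's Algorithm on Action Potential Durations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by An, Toye, Kaboudian and Fenton indicate that the largest Lyapunov exponent (LE) of cardiac tissue can be estimated from action potential durations (APDs). We prove that it can, using one recording site. For a smooth model with sustained beating and a generic voltage readout, APDs interpolated between frames reconstruct the state, even though they are discontinuous functions of it. Wolf's algorithm applied to them converges almost surely to the largest LE per beat of the whole tissue once the embedding dimension exceeds the Assouad dimension of the attractor. For any embedding dimension, it cannot underestimate the LE in the limit. The theorem covers ergodic Sinai–Ruelle–Bowen measures without mixing or hyperbolicity assumptions, and neither the frame interval nor the separation threshold has to tend to zero. We also compute the limit of the spatial LE estimator for sites that beat one-to-one. It can be positive without chaos and zero with chaos.

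> *An electrode on a fibrillating heart reports how long each local excitation lasts and misses nearly everything else. We show that in smooth, noise-free models a long list of these durations, together with the mean beat rate, determines how fast errors grow in the entire tissue. A standard algorithm recovers that rate.*

## I. Introduction

The largest LE is the usual measure of chaos in fibrillation, but its definition requires the full state of the tissue. An et al. [1] applied Wolf's temporal algorithm [2] and the spatial algorithm of Solé and Bascompte [3] to simulated APD sequences. They chose the separation threshold by grid search to match a reference computed from local state variables. They reported that the temporal estimate needs about 15 sites and a frame interval of at most about 20 ms. Whether either estimate approaches the LE of the tissue was left open.

Existing theory does not settle the question. Delay embedding theorems [4,5] concern continuous observables. Śpiewak [6] obtained pointwise Lipschitz inverses for smooth delay maps and showed that the reconstructed system approximates the LEs. Event intervals were treated by Sauer [7] and by Huke and Broomhead [8], and LEs have been estimated numerically from threshold crossings [9,10]. An APD, however, jumps whenever a small excitation grazes the threshold. Convergence results exist for Jacobian-based estimators [11,12], but we know of none for Wolf's algorithm. It is harder to analyze because it chooses its own restart times and follows each pair of orbits beyond the linear regime.

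We prove a reconstruction theorem for APDs that allows grazing (Theorem 1) and a convergence theorem for Wolf's algorithm (Theorem 2). The first adapts the perturbation method of Refs. [5,6] and the covering arguments of Refs. [13,14]. The second combines the partitions of Ledrappier, Strelcyn and Young [15,16] with counting in the style of Ornstein and Weiss [17]. Proposition 3 treats the spatial estimator.

## II. Methods

Logarithms are natural, and $c,C$ denote positive constants that may change from line to line.

### A. Calculating the temporal LE

Let $Z_1,\dots,Z_N\in\mathbb R^m$ be delay vectors and fix $\epsilon>0$. Start at $i_1=\lfloor N/2\rfloor$. Given $i_q<N$, choose a neighbor $j_q$ and put $r_q=|Z_{i_q}-Z_{j_q}|$. Let $n_q$ be the first $n\ge1$ for which
$$|Z_{i_q+n}-Z_{j_q+n}|\ge\epsilon\quad\text{or}\quad\max(i_q,j_q)+n=N .$$
Let $r_q'$ be the separation at that step, and restart at $i_{q+1}=i_q+n_q$. Segment $q$ is *complete* if $r_q'\ge\epsilon$. The estimate is
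$$\lambda^T_N=\frac1{N-i_1}\sum_{q\ \text{complete}}\log\frac{r_q'}{r_q}. \tag{1}$$

Fix sequences with $W_N/\log N\to\infty$ and $1\le\Lambda_N=N^{o(1)}$. We allow any choice of neighbors that satisfies two conditions.

- **(R1)** $|i_q-j_q|\ge W_N$ and $j_q\le N-W_N$.
- **(R2)** At most $\Lambda_N$ data points lie closer than $r_q/\Lambda_N$ to $Z_{i_q}$.

The nearest neighbor allowed by (R1) qualifies, with $W_N=\lceil\log^2N\rceil$ and $\Lambda_N=3W_N$. So does the best aligned of the $N^{o(1)}$ nearest allowed neighbors, in the spirit of Wolf's angular rule. Compared with the pseudocode of Ref. [1], we impose the exclusion window (R1), as in Theiler [18], and omit incomplete segments from the sum.

### B. Calculating the spatial LE

For sites $k\ne k'$, let $R_i(k,k')$ be the distance between their $i$th delay vectors. The spatial estimate $\lambda_N^S$ is the average of $\log(R_{i+1}/R_i)$ over all pairs of sites and all $i<N$ with $R_i<\epsilon$ [1,3].

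### C. Tissue model

A spatially discretized ionic model with smooth gates is an ordinary differential equation in $\mathbb R^D$. Let $f$ advance it by one frame interval $dt$. After a cutoff outside a large ball, we take $f$ to be a $C^2$ diffeomorphism equal to the identity far away.

Let $K=f(K)$ be a compact invariant set, scaled so that $\operatorname{diam}K\le1$. Let $\mu$ be an ergodic probability measure on $K$, with largest LE $\lambda_1$ per frame. The voltage at one site is a Lipschitz function $u$, and the APD threshold is $\theta$.

When $\lambda_1>0$, there is a measurable partition $\xi$ into bounded pieces of the fastest unstable manifolds [15; 16, Part II] such that, for almost every $x$,
$$f^{-1}\xi(x)\subset\xi(f^{-1}x),\qquad \limsup_{t\to\infty}\frac1t\log\operatorname{diam}f^{-t}\xi(x)\le-\lambda_1. \tag{2}$$

We make three assumptions.

- **(H1)** $f$ has no periodic point in $K$.
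- **(H2)** For some $B$, any $B$ consecutive frames of any orbit in $K$ include one with $u>\theta$ and one with $u<\theta$.
- **(H3)** If $\lambda_1>0$, the conditional measures of $\mu$ on $\xi$ have no point masses.

Assumption (H2) says that the site keeps beating, and it excludes equilibria. If the flow has only countably many periodic orbits in $K$, then (H1) excludes only countably many values of $dt$.

Every Sinai–Ruelle–Bowen (SRB) measure satisfies (H3). Indeed, by Ref. [16] the entropy equals $\sum_{\lambda_i>0}\lambda_i\gamma_i$, where $\gamma_i$ is at most the multiplicity of $\lambda_i$ and $\gamma_1$ is the local dimension of these conditional measures. Pesin's formula for SRB measures [15] then forces $\gamma_1\ge1$.

Let $d_B$ be the upper box-counting dimension of $K$. Its Assouad dimension $d_A$ is the infimum of those $d$ for which every subset of diameter at most $\rho$ can be covered by $Cs^{-d}$ sets of diameter at most $s\rho$, for all $\rho,s\in(0,1]$. We have $d_B\le d_A$, and $d_A$ is at most the dimension of any compact $C^1$ manifold containing $K$.

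## III. Data Acquisition

Fix an integer $m_0>d_B$, put $w=2m_0B$, and let $1\le m\le m_0$. As usual in embedding theory, we perturb the readout to $u+P_\alpha$. Here $P_\alpha$ is the polynomial on $\mathbb R^D$ of degree at most $2w+3$ with coefficient vector $\alpha$. We take $\alpha$ in a closed ball $\mathcal A$ about $0$ so small that (H2) persists. The dynamics is not perturbed.

Put $v_t(x)=(u+P_\alpha)(f^tx)-\theta$. The states at which a beat begins form the set
$$\Sigma=\{x\in K:\ v_{-1}(x)<0\le v_0(x)\}.$$
If $e$ is the first $t>0$ with $v_t<0$, linear interpolation gives, in frames,
$$\mathrm{APD}(x)=e-1+\frac{v_0}{v_0-v_{-1}}+\frac{v_{e-1}}{v_{e-1}-v_e}. \tag{3}$$

Let $F=f^{\tau}$ be the first-return map of $\Sigma$, so that $\tau<2B$. It is ergodic for the normalized restriction $\nu$ of $\mu$ to $\Sigma$. With $\bar\tau=\int\tau\,d\nu$, the quantity to be estimated is the LE per beat,
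$$\chi=\bar\tau\max(\lambda_1,0).$$
The data are $Z_i=\Phi(x_i)$, where $x_i=F^ix$, $x$ has law $\nu$, and
$$\Phi(x)=\big(\mathrm{APD}(x),\dots,\mathrm{APD}(F^{m-1}x)\big).$$

The map $\Phi$ is bounded and depends only on $v_{-1},\dots,v_w$. It can be discontinuous where a sample equals the threshold, so we introduce the *margin*
$$g(x)=\min\{1,\ |v_t(x)|:\ |t|\le3w\}.$$

**Lemma 1.** *There is $L\ge2$, independent of $\alpha$, with the following property. Suppose $x\in\Sigma$, $g(x)>0$, $y\in K$ and $|x-y|\le g(x)/L$. Then $v_t(x)$ and $v_t(y)$ have the same sign for $|t|\le3w$, so $y\in\Sigma$ and $\tau(y)=\tau(x)$. Moreover,*
$$g(y)\ge g(x)/2,\qquad |Fx-Fy|\le L|x-y|,\qquad |\Phi(x)-\Phi(y)|\le L|x-y|/g(x).$$

*Proof.* The finitely many functions $v_t$ and $f^t$ involved are uniformly Lipschitz. For fixed signs and margin at least $g(x)/2$, the fractions in (3) have gradients $O(1/g(x))$. ∎

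## IV. Results

We assume (H1)–(H3) in Theorems 1 and 2. For $m>d_B$ define
$$\beta_m=\begin{cases}1,&m>d_A,\\ m/(m-d_B),&d_B<m\le d_A.\end{cases}$$

### A. Phase space reconstruction

**Theorem 1.** *For Lebesgue almost every $\alpha\in\mathcal A$ we have $\int g^{-1/2}d\mu<\infty$, and the following holds whenever $d_B<m\le m_0$ and $\beta>\beta_m$. There are $b>0$ and $\varphi:\Sigma\to[0,\infty]$ with $\int e^{b\varphi}d\nu<\infty$ such that*
$$|\Phi(x)-\Phi(y)|\ge e^{-\varphi(x)-\varphi(y)}|x-y|^\beta\qquad\text{for all }x,y\in\Sigma. \tag{4}$$

Thus $\Phi$ is injective on a set of full measure, and for $m>d_A$ its inverse is almost Lipschitz. The exponential moment makes false neighbors rare enough that they cannot affect (1). The proof is in Appendix A.

### B. Temporal LE

**Theorem 2.** *For almost every $\alpha\in\mathcal A$ and every $m\le m_0$, there is $\Delta>0$ such that the following hold for each fixed $\epsilon<\Delta/2$. They hold almost surely and for every choice of neighbors satisfying (R1) and (R2).*

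1. *For every such $m$, $\ \liminf_N\lambda_N^T\ge\chi$.*
2. *If $m>d_B$, then $\limsup_N\lambda_N^T\le\beta_m\chi$.*
3. *In particular, if $m>d_A$, then $\lambda_N^T\to\chi$.*

*Part 2 holds for every $\epsilon>0$. If $\lambda_1\le0$ and $m>d_B$, then $\lambda_N^T\to0$ for every $\epsilon>0$.*

The constant $\Delta$ is defined in (C2). Some restriction on $\epsilon$ is necessary, since (1) vanishes when $\epsilon$ exceeds the diameter of the data.

Appendix B proves the upper bound by showing that pairs do not separate too early. Appendix C proves the lower bound. If many pairs stayed together for too long, one member of each could be used to forecast the other, and (H3) makes such forecasts exponentially unlikely to succeed.

### C. Spatial LE

**Proposition 3.** *Suppose the APDs at finitely many sites form a jointly stationary ergodic sequence, as when the sites beat one-to-one. Assume $\mathbb E|\log R_0|<\infty$ for every pair, and $\mathbb P(R_0<\epsilon)>0$ for some pair. Then, almost surely,*
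$$\lambda_N^S\to\frac{\sum_{k\ne k'}\mathbb E\big[\,|\log(R_1/\epsilon)|\ ;\ \text{exactly one of }R_0,R_1\text{ is below }\epsilon\,\big]}{\sum_{k\ne k'}\mathbb P(R_0<\epsilon)}. \tag{5}$$

*Proof.* Fix a pair and put $Y_i=\log(R_i/\epsilon)$. By the ergodic theorem, its contribution to the numerator is $\mathbb E[Y_1-Y_0;\,Y_0<0]$. By stationarity this equals
$$\mathbb E[Y_1;\,Y_0<0]-\mathbb E[Y_1;\,Y_1<0]=\mathbb E[Y_1;\,Y_0<0\le Y_1]-\mathbb E[Y_1;\,Y_1<0\le Y_0].$$
The ergodic theorem also gives the denominator. ∎

The limit depends only on crossings of the level $\epsilon$. If no pair crosses it, the limit is zero however chaotic the dynamics is. If some pair has $0<\mathbb P(R_0<\epsilon)<1$, ergodicity gives downward crossings with positive probability, and the limit is strictly positive. This happens for quasiperiodic data such as $R_i=\epsilon(1+\frac12\cos i\omega)$ with $\omega/\pi$ irrational. Hence $\lambda^S$ is not a consistent estimator of the LE.

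### D. Effect of sampling choices

The duration of the record divided by its number of beats tends to $\bar\tau\,dt$. Under part 3 of Theorem 2, therefore,
$$\lambda_N^T\times(\text{beats per unit time})\ \longrightarrow\ \max(\lambda_1,0)/dt.$$
In the chaotic case, this is the largest LE of the tissue in physical units.

The limit does not depend on the site, on $\theta$, on $dt$, or on $\epsilon<\Delta/2$. In particular, the interpolation error in (3) produces no asymptotic bias. It is a function of the state and becomes part of the observable. An embedding dimension that is too small can only inflate the limiting estimate.

## V. Discussion and Conclusion

Under the stated hypotheses, the temporal method of Ref. [1] recovers the true exponent of the tissue from one site, without calibration against a reference. The site counts and frame intervals reported there describe finite records and do not limit the information carried by APDs. If the attractor lies on a compact $d$-dimensional manifold, $d+1$ delays suffice.

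The spatial method measures something else. By (5), it records how the differences between sites move across a fixed level, so a positive value alone is not evidence of chaos.

## VI. Limitations and Future Work

Our results are asymptotic and concern noise-free data started from a $\mu$-typical state. They give no error bound for a specified record length. The proof discards terms of relative size $1/\log N$, so convergence may be slow. We do not address the noise tests of Ref. [1].

Step functions in the ionic model must be smoothed, and we have not verified (H1)–(H3) for a particular model. Assumption (H2) excludes a spiral core that silences the site for arbitrarily long. The theorems concern almost every small perturbation of the readout, and a prescribed readout could be exceptional. Removing (H2) and obtaining rates are natural next steps.

## Appendix A: Proof of Theorem 1

Constants in this appendix are independent of $\alpha,x,y,\gamma,s,\rho$. Varying the constant coefficient of $P_\alpha$ gives $\operatorname{Leb}\{\alpha:g(x)<\gamma\}\le C\gamma$. By Fubini's theorem, $\int g^{-1/2}d\mu<\infty$ for almost every $\alpha$.

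**Lemma 2.** *For distinct $x,y\in K$, $\gamma\in(0,1]$ and $s>0$,*
$$\operatorname{Leb}\{\alpha:\ x,y\in\Sigma,\ \ g(x),g(y)\ge\gamma,\ \ |\Phi(x)-\Phi(y)|\le s|x-y|\}\le C\gamma^{-C}s^m.$$

*Proof.* Fix $\alpha$ in this set and put $G=(\Phi(x)-\Phi(y))/|x-y|$, regarded as a function of $\alpha$.

*First derivative.* Let $a_0=0<\dots<a_{m-1}$ be the frames at which the first $m$ beats of $x$ begin, and put $z_k=f^{a_k}x$. By (3), the sample at the start of a beat enters only that beat's APD, with derivative between $c\gamma$ and $C/\gamma$.

Call $f^tx$ and $f^ty$, for $-1\le t\le w$, the *window points*. By (H1),
$$\sigma=\min\{|f^pz-z|:\ z\in K,\ 1\le p\le3w\}>0.$$
Let $c_0$ be a small constant. There are two cases.

(a) Every $z_k$ is at distance at least $c_0\gamma|x-y|$ from every window point of $y$. Define
$$Q_k(z)=\prod_{z'}\Big\langle z-z',\frac{z_k-z'}{|z_k-z'|}\Big\rangle,$$
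where $z'$ runs over the other $2w+3$ window points. This polynomial has bounded coefficients and vanishes at those points. At most one of them is closer than $\sigma/2$ to $z_k$, so $Q_k(z_k)\ge c\gamma|x-y|$. The derivative of $G$ in the directions $Q_0,\dots,Q_{m-1}$ is therefore diagonal, with entries at least $c\gamma^2$.

(b) For some $k$ and some window index $t$, we have $|z_k-f^ty|<c_0\gamma|x-y|$. Put $p=a_k-t$. Since $f^{a_k}$ is bi-Lipschitz, $p\ne0$ when $c_0$ is small. For $|t'|\le3w$ we have
$$|f^{t'+p}x-f^{t'}y|\le Cc_0\gamma<\sigma/2,$$
and $v_{t'+p}(x)$ has the sign of $v_{t'}(y)$. Hence $f^px=F^qx$ for some $q\ne0$. For every $k$, frame $a_k-p$ begins beat $k-q$ of $y$.

Define $Q_k$ as before, but omit the factor belonging to $f^{a_k-p}y$ if that is a window point. All remaining factors are at least $\sigma/2$ at $z_k$. The direction $Q_k$ changes only beat $k$ of $x$ and possibly beat $k-q$ of $y$. The derivative of $\Phi(x)-\Phi(y)$ in these directions is thus triangular. Its diagonal entries are at least $c\gamma$, and all its entries are $O(1/\gamma)$.

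Since $|x-y|\le1$, in both cases the $m$th singular value of $D_\alpha G$ is at least $c\gamma^{2m}$.

*Second derivative.* Within distance $c\gamma$ of $\alpha$, the signs of the samples are fixed and $\|D_\alpha^2G\|\le C\gamma^{-3}$. If $|x-y|>\gamma/L$, this follows directly from (3). Otherwise, Lemma 1 shows that $\Phi(x)$ and $\Phi(y)$ are the same rational function of their sample vectors. These vectors are affine in $\alpha$, and both their difference and its $\alpha$-derivative are $O(|x-y|)$. The third derivatives of the rational function are $O(\gamma^{-3})$, so the mean value theorem gives the bound.

*Volume.* On the ball of radius $c\gamma^{2m+3}$ about $\alpha$, the derivative varies by less than half the singular value bound. Slice this ball parallel to the top $m$ right singular vectors at $\alpha$. On each slice, $\{|G|\le s\}$ has diameter at most $Cs\gamma^{-2m}$. Integrate over slices, and cover the set in the lemma by $C\gamma^{-C}$ such balls centered in it. ∎

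Choose $d<m$ and $d'\ge0$ such that every subset of $K$ in a ball of radius $\rho\le1$ can be covered by $Cs^{-d}\rho^{-d'}$ sets of diameter at most $s\rho$. We may take $d>d_A$ with $d'=0$, or $d=d'>d_B$. Because $\beta>\beta_m$, we can arrange that
$$(\beta-1)(m-d)>d'.$$

Fix $x$. Let $E(\gamma,\rho,s)$ be the set of $\alpha$ for which $x\in\Sigma$, $g(x)\ge\gamma$, and some $y\in\Sigma$ satisfies
$$g(y)\ge\gamma,\qquad \rho/2\le|x-y|\le\rho,\qquad|\Phi(x)-\Phi(y)|\le s\rho.$$
This condition is closed jointly in $(x,\alpha)$.

Cover the part of $K$ in this annulus as above, and select one of its points $y'$ from each covering set, independently of $\alpha$. If $s\le\gamma/L$, Lemma 1 lets us replace $y$ by some $y'\in\Sigma$ with
$$g(y')\ge\gamma/2,\qquad|\Phi(x)-\Phi(y')|\le C\gamma^{-1}s|x-y'|.$$
Lemma 2 then gives
$$\operatorname{Leb}E(\gamma,\rho,s)\le C\gamma^{-C_1}s^{m-d}\rho^{-d'}.$$
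For $s>\gamma/L$ the same bound is trivial after enlarging the constants.

Take $s=e^{-n}\gamma^{C_2}\rho^{\beta-1}$ with $C_2(m-d)=C_1+1$, and sum over $\gamma,\rho\in\{1,\frac12,\frac14,\dots\}$. The union of these sets has measure at most $Ce^{-(m-d)n}$. Let $n(x)$ be the least integer $n\ge0$ for which $\alpha$ lies outside the union. By Fubini's theorem, $\int e^{(m-d)n(x)/2}d\mu<\infty$ for almost every $\alpha$.

For distinct $x,y\in\Sigma$ with positive margins, choose the largest dyadic $\gamma\le\min(g(x),g(y))$ and the smallest dyadic $\rho\ge|x-y|$. Then
$$|\Phi(x)-\Phi(y)|\ge e^{-n(x)}\big(g(x)g(y)/2\big)^{C_2}|x-y|^\beta.$$
This is (4) with $\varphi=n+C_2\log(2/g)$. It suffices to treat rational $\beta$, so one full-measure set of $\alpha$ serves for all $\beta$. ∎

## Appendix B: The upper bound

From now on, fix $\alpha$ as in Theorem 1.

### 1. Two counting facts

If $\varphi\ge0$ and $\int e^{b\varphi}d\nu<\infty$, the ergodic theorem gives $\sum_{i\le N}e^{b\varphi(x_i)}=O(N)$ almost surely. Hence, for large $N$ and each $\delta>0$,
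$$\max_{1\le i\le N}\varphi(x_i)\le C\log N,\qquad\#\{1\le i\le N:\varphi(x_i)>\delta\log N\}=O(N^{1-b\delta}). \tag{B1}$$
This applies to $\log(1/g)$ with $b=1/2$. In particular, $g(x_i)\ge N^{-3}$ for $1\le i\le N$.

Next, a ball of radius $R\ge r$ in $\mathbb R^m$ can be covered by $C(\Lambda_NR/r)^m$ sets of diameter less than $r/\Lambda_N$. By (R2),
$$\#\{q:\ r_q\ge r,\ Z_{i_q}\text{ lies in the ball}\}\le N^{o(1)}(R/r)^m. \tag{B2}$$
This has two consequences. At most $N^{1/2+o(1)}$ segments have $r_q>N^{-1/(2m)}$. Also, a given index $j$ is the neighbor for at most $N^{o(1)}$ segments with $r_q$ in a given dyadic range.

Let $Q$ be the number of complete segments, and put
$$S=\sum_{q\ \text{complete}}\log^+(1/r_q).$$
The first consequence gives
$$Q\le N^{1/2+o(1)}+2mS/\log N. \tag{B3}$$
Since the data are bounded and $r_q'\ge\epsilon$ on complete segments,
$$(N-i_1)\lambda_N^T=S+O(Q)=(1+o(1))S+o(N). \tag{B4}$$
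If a complete segment has $r_q=0$, both sides are read as $+\infty$. It remains to estimate $2S/N$. Equation (B4) already proves part 1 of Theorem 2 when $\chi=0$.

### 2. Pairs do not separate too early

Let $m>d_B$ and $\beta>\beta_m$. Enlarge $\varphi$ in (4) so that $\varphi\ge\log(1/g)$, and fix a small $\delta>0$.

Write $DF^k(x)=Df^t(x)$, where $t$ is the number of frames in the next $k$ beats. Almost surely $k^{-1}\log\|DF^k\|\to\bar\tau\lambda_1$. By bounded convergence, we can choose $k$ such that
$$\psi=k^{-1}\log(1+\|DF^k\|)\quad\text{satisfies}\quad\int\psi\,d\nu\le\chi+\delta.$$
Choose $0<\rho_1\le\min(1,\epsilon)/L$ so small that
$$|f^tz-f^tz'|\le(1+\|Df^t(z)\|)\,|z-z'|$$
whenever $0\le t\le2Bk$ and $|z-z'|\le\rho_1$.

Consider a complete segment with parameters $i,j,n,r$, and put $d_l=|x_{i+l}-x_{j+l}|$. Let $n^*$ be the first $l\ge0$ with $d_l\ge\rho_1g(x_{i+l})$. By Lemma 1, $n^*\le n$, and the two orbits have equal return times before step $n^*$.

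Split $[0,n^*]$ into blocks of $k$ beats and two shorter end pieces. Averaging over the $k$ possible alignments and using $\psi\ge0$ gives
$$\log d_{n^*}\le\log d_0+\sum_{l<n}\psi(x_{i+l})+2k\log L.$$
Together with (4), this yields
$$\log^+(1/r)\le\beta\sum_{l<n}\psi(x_{i+l})+\varphi(x_i)+\varphi(x_j)+\beta\varphi(x_{i+n^*})+C. \tag{B5}$$

Now sum (B5) over complete segments. An index can occur as $i$ at most once and as $i+n^*$ at most twice. By (B1), the corresponding $\varphi$ terms total at most $(1+\beta)\delta Q\log N+o(N)$.

For the terms $\varphi(x_j)$, distinguish two cases. If $\log(1/r)>\log^2N$, then $\varphi(x_j)\le\delta\log(1/r)$ for large $N$. The other values of $r$ occupy $O(\log^2N)$ dyadic ranges, so each $j$ occurs among them at most $N^{o(1)}$ times. By (B1), the terms $\varphi(x_j)$ total at most $\delta S+\delta Q\log N+o(N)$.

Using (B3), we obtain
$$S\le\beta\sum_{i=i_1}^N\psi(x_i)+(C'\delta+o(1))S+o(N),\qquad C'=1+2m(2+\beta).$$
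By (H1) and (4), $S$ is finite. The ergodic theorem therefore gives
$$\limsup_N\frac{2S}{N}\le\frac{\beta(\chi+\delta)}{1-C'\delta}.$$
Let $\delta\to0$ and $\beta\to\beta_m$. With (B4), this proves part 2 and the assertion for $\lambda_1\le0$. ∎

## Appendix C: The lower bound

Assume $\lambda_1>0$.

### 1. A filtration that knows the past accurately

Let $\mathcal G_0$ be the $\sigma$-algebra on $\Sigma$ generated by $\xi$ and the past return times $\tau(F^{-l}x)$, $l\ge1$. Put $\mathcal G_t=F^{-t}\mathcal G_0$. By (2), these $\sigma$-algebras increase with $t$.

On an atom of $\mathcal G_0$, the map $F^{-l}$ is a single power $f^{-t_l}$, and $t_l/l\to\bar\tau$. Fix $0<\delta<\chi$. By (2), there is an almost surely finite, $\mathcal G_0$-measurable function $H_\delta$ such that the image of the atom under $F^{-l}$ has essential diameter at most $H_\delta e^{-(\chi-\delta)l}$ for all $l\ge0$.

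Put $\hat Z_s^t=\mathbb E[Z_s\mid\mathcal G_t]$. For $s\le t$, Lemma 1 gives
$$|\hat Z_s^t-Z_s|\le\frac{LH_\delta(x_t)}{g(x_s)}\,e^{-(\chi-\delta)(t-s)}, \tag{C1}$$
provided the right side is at most $1$. Define
$$\Delta=\sup_{\ell\ge0}\ \operatorname{ess\,sup}\ \operatorname{diam}\operatorname{supp}\operatorname{Law}(Z_\ell\mid\mathcal G_0). \tag{C2}$$

**Lemma 3.** $\Delta>0$.

*Proof.* Otherwise all future APDs are $\mathcal G_0$-measurable. Theorem 1 with $m=m_0$ then shows that $x$ is $\mathcal G_0$-measurable, so the conditional measures given $\mathcal G_0$ are point masses.

On the other hand, $\int g^{-1/2}d\mu<\infty$ and the Borel–Cantelli lemma give $|v_{-t}(x)|\ge t^{-3}$ for large $t$. By (2), $v_{-t}$ has constant sign on $\xi(x)$ for all large $t$. The past return times therefore cut almost every atom of $\xi$ into only finitely many pieces. By (H3), the conditional measures on these pieces have no point masses, a contradiction. ∎

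### 2. The future cannot be forecast

Fix $\epsilon<\epsilon'<\Delta/2$. By (C2), there are $\ell$ and two open balls $U_0,U_1$, more than $2\epsilon'$ apart, such that on a set of positive measure both events $\{Z_\ell\in U_e\}$ have positive conditional probability given $\mathcal G_0$.

As $k\to\infty$, the atoms of $\mathcal G_k$ are nested, and the oscillation of $Z_\ell$ on them tends to zero. This follows from Lemma 1 at the infinitely many times when $H_\delta(x_k)$ is below a suitable constant. Hence the events
$$E_e^k=\{\mathbb P(Z_\ell\in U_e\mid\mathcal G_k)=1\}\in\mathcal G_k$$
increase to $\{Z_\ell\in U_e\}$, up to null sets. We can therefore fix $k\ge1$, $p_0>0$ and $\Gamma\in\mathcal G_0$ with $\nu(\Gamma)>0$ such that
$$\mathbb P(E_e^k\mid\mathcal G_0)\ge p_0\quad\text{on }\Gamma,\qquad e=0,1. \tag{C3}$$
Set $c_*=p_0\nu(\Gamma)/(8k)$. This constant does not depend on $\delta$.

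For each $\delta$, choose $C_0$ so that $\Gamma_\delta=\Gamma\cap\{H_\delta\le C_0\}$ has measure at least $\nu(\Gamma)/2$. Call $t$ a *test time* if $x_t\in\Gamma_\delta$.

A *forecaster* consists of a nonrandom set $J\subset[1,N]$ and $\mathcal G_t$-measurable points $z_t\in\mathbb R^m$ for $t\in J$. It *succeeds* if $|z_t-Z_{t+\ell}|\le\epsilon'$ at every test time in $J$.

**Lemma 4.** *Let $h_N\to\infty$ and $T_N\ge aN$, where $a>0$. For each $N$, take a nonrandom family of at most $e^{c_*T_N}$ forecasters. Suppose each set $J$ has size $T_N$ and is a disjoint union of intervals of length $h_N$. Then almost surely, for all large $N$, no member of the family succeeds.*

*Proof.* Let $\omega_R$ be the average of $1_{\Gamma_\delta}\circ F^l$ over $0\le l<R$. Replacing $1_{\Gamma_\delta}$ by $\omega_R$ changes its sum along $J$ by $O(RN/h_N)$. By the ergodic theorem,
$$\frac1N\sum_{t\le N}|\omega_R(x_t)-\nu(\Gamma_\delta)|\to\|\omega_R-\nu(\Gamma_\delta)\|_{L^1},$$
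and the right side tends to zero as $R\to\infty$. Thus, for large $N$, every such $J$ contains at least $\nu(\Gamma)T_N/4$ test times. At least $n_0=\nu(\Gamma)T_N/(4k)$ of them lie in one residue class modulo $k$.

The closed $\epsilon'$-ball about $z_t$ misses some $U_e$, where $e$ can be chosen $\mathcal G_t$-measurably. A correct forecast therefore excludes the event $F^{-t}E_e^k\in\mathcal G_{t+k}$. By (C3), this event has conditional probability at least $p_0$ at a test time.

For a fixed forecaster and residue class, successive conditioning bounds the probability of succeeding with at least $n_0$ test times by $e^{-p_0n_0}=e^{-2c_*T_N}$. A union bound gives $ke^{-c_*T_N}$, which is summable in $N$. ∎

### 3. Prolonged agreement would permit forecasting

**Lemma 5.** *Fix $\delta\in(0,\chi)$ and $a,\kappa,A>0$, and put $h=\lceil\kappa\log N\rceil$. Almost surely, for all large $N$, there do not exist $0\le n\le A\log N$, $\rho\ge N^{-A}$ and a family of at least $aN/\log N$ index pairs $(i,j)$ with all the following properties.*

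- **(L1)** *The first indices are at least $h$ apart, $|i-j|\ge W_N$, and $\max(i,j)+n+h+\ell\le N$.*
- **(L2)** *$|Z_{i+l}-Z_{j+l}|\le\epsilon$ for $n\le l\le n+h+\ell$.*
- **(L3)** *$|Z_i-Z_j|\le\rho$, and each ball of radius $10\rho$ contains $Z_i$ for at most $e^{c_*h/4}$ pairs.*
- **(L4)** *$|\hat Z_s^t-Z_s|\le\rho$ for $s\in\{i,j\}$ and every test time $t\ge s+n$.*

*Proof.* Suppose such a family exists, and keep exactly $M_0=\lceil aN/\log N\rceil$ pairs. We construct a successful forecaster from a short description.

*Sources and targets.* Divide the indices into cells of length $h$. Call a cell *crowded* if it contains $j$ for more than $P$ pairs, where $P$ is a large constant chosen below.

Case 1: at least half the pairs have $j$ in a crowded cell. Keep $M=\lceil M_0/2\rceil$ of these pairs. Call $i$ the *target* and $j$ the *source*.

For each crowded cell, record its first index $s$ and a point $y$ within $N^{-C}$ of $x_s$, taken from a fixed net of $K$ with $N^{O(1)}$ points. All margins up to time $N$ are at least $N^{-3}$. For a sufficiently large constant $C$, iteration of Lemma 1 gives
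$$|\Phi(F^ly)-Z_{s+l}|\le N^{-A}\qquad\text{for }0\le l\le n+2h+\ell,\quad s+l\le N.$$
There are at most $2M/P$ crowded cells, with $N^{O(1)}$ possible entries for each. Choose $P$ so large that the number of possible records is at most $e^{c_*Mh/4}$.

Case 2: at least half the pairs have $j$ in an uncrowded cell. Call the later index of each such pair the target and the earlier index the source. Among these pairs, either half have target $i$ or half have target $j$. The indices $i$ are already $h$-separated, and each $j$ is closer than $h$ to at most $3P$ of the indices $j$. We can therefore keep $M=\lceil M_0/(12P)\rceil$ pairs with $h$-separated targets. No record is needed in this case.

In both cases, the windows $[t+n,t+n+h)$ belonging to the targets $t$ are disjoint. Their union $J$ has size $Mh\ge cN$.

*Description.* By (L3), we can color the pairs greedily with at most $e^{c_*h/4}$ colors so that distinct pairs with $|Z_i-Z_{i'}|\le10\rho$ have different colors. The description consists of $n$, the unordered set of colored targets, the unordered set of colored sources, and the record in Case 1.

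Since $N/M=O(\log N)$, each colored set has at most
$$\big(eNe^{c_*h/4}/M\big)^M=\exp\big(M[c_*h/4+O(\log\log N)]\big)$$
possible values. For large $N$, there are thus at most $e^{c_*Mh}$ descriptions in each case.

*Forecast.* Let $t'$ be a test time in the window of target $t$. Consider the listed sources of the same color as $t$, restricted in Case 2 to $s\le t-W_N$. Estimate each $Z_s$ from the record in Case 1, and by $\hat Z_s^{t'}$ in Case 2. These estimates, and $\hat Z_t^{t'}$, have errors at most $\rho$.

The estimate for the true source is within $3\rho$ of $\hat Z_t^{t'}$. Any other source of that color has $|Z_s-Z_t|>8\rho$, so its estimate is farther than $6\rho$ away. Choosing the closest estimate therefore identifies the true source $s$.

Now output an estimate of $Z_{s+t'-t+\ell}$. In Case 1, use the record. In Case 2, use the conditional expectation given $\mathcal G_{t'}$. By (C1), its error is at most
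$$LC_0N^3e^{-(\chi-\delta)(W_N-\ell)}\to0.$$
By (L2), the output is within $\epsilon+o(1)<\epsilon'$ of $Z_{t'+\ell}$.

Each description defines a forecaster by this rule, with output $0$ wherever the rule is undefined. We have shown that one of them succeeds. By Lemma 4 with $T_N=Mh$, this almost surely happens for only finitely many $N$. ∎

### 4. Completion of the proof

We apply Lemma 5 for countably many choices of its constants, so one almost sure event suffices.

*Long segments.* Let $h_0=\lceil(4/c_*)\log N\rceil$, and call a segment *long* if $n_q\ge3h_0$. For large $N$, a long segment supplies at least $n_q/(2h_0)$ pairs
$$(i_q+1+ph_0,\ j_q+1+ph_0),\qquad p=0,1,\dots,$$
satisfying (L1) and (L2) with $n=0$ and $h=h_0$. Take $\rho=\operatorname{diam}\Phi(\Sigma)$. Then (L4) is automatic, and (L3) holds because $e^{c_*h_0/4}\ge N$.

Lemma 5 shows that the long segments have total length $o(N)$. By (R1), every incomplete segment except possibly the last is long. Hence the incomplete segments also have total length $o(N)$.

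*Short segments.* The remaining segments have $n_q\le A_0\log N$ for a constant $A_0$. Fix $\eta\in(0,1)$, and call such a segment *late* if
$$n_q\ge\chi^{-1}\log^+(1/r_q)+\eta\log N.$$
We claim that there are $o(N/\log N)$ late segments.

Put $\kappa=\eta/4$, and choose $\delta>0$ with
$$m\delta<c_*\kappa/4,\qquad\delta(1+A_0)<\chi\eta/2.$$
A late segment has $r_q\ge N^{-\chi A_0}$. Discard those with $r_q>N^{-1/(2m)}$, and those for which $g(x_{i_q})$ or $g(x_{j_q})$ is below $N^{-\delta}$. By (B1) and the two consequences of (B2), this discards $o(N/\log N)$ segments.

Divide the rest into finitely many classes
$$\rho N^{-\delta}<r_q\le\rho,\qquad\rho=N^{-p\delta},\quad p=0,1,\dots.$$
For one class, put $n=\lceil\chi^{-1}\log(1/\rho)+\frac\eta2\log N\rceil$ and $h=\lceil\kappa\log N\rceil$. For large $N$, lateness gives $n+h+\ell<n_q$. Thus the pairs $(i_q,j_q)$ satisfy (L1) and (L2).

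By (B2), a ball of radius $10\rho$ contains at most $N^{m\delta+o(1)}$ of their points $Z_{i_q}$, which gives (L3). By (C1), the errors in (L4) are at most
$$LC_0N^\delta e^{-(\chi-\delta)n}\le LC_0\,\rho\,N^{\delta(1+A_0)-\chi\eta/2}\le\rho.$$
Lemma 5 shows that each class has $o(N/\log N)$ members. This proves the claim, and the late segments have total length $o(N)$.

*Summation.* Adding the lengths of all segments and using (B3),
$$N-i_1\le S/\chi+\eta Q\log N+o(N)\le(\chi^{-1}+2m\eta)S+o(N).$$
Letting $\eta\to0$ gives $\liminf_N 2S/N\ge\chi$. With (B4), this proves part 1 of Theorem 2. Part 3 follows from parts 1 and 2. ∎
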